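\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\p{\mathfrak p}
\newcommand\ord{\mathcal O}
\newcommand\G{\Gamma_{\mathcal O}^1}
\newcommand\Aut{\operatorname{Aut}}

\title{\bf A Divisibility Criterion for Derived Arithmetic\\ Fuchsian Groups of Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Macasieb's classification of the unit groups of maximal quaternion orders that contain a surface group of genus two, including the indices, signatures and numbers of conjugacy classes. The proof rests on one divisibility condition. Given the published list of totally real fields of small discriminant, each step can be checked by hand. We also correct the original table.
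\end{abstract}

\section{Introduction}

Only finitely many conjugacy classes of arithmetic Fuchsian groups have a prescribed signature \cite{T2}. Explicit lists were found by Takeuchi for triangle groups \cite{T1} and signature $(1;e)$ \cite{T2}, and by Maclachlan and Rosenberger for further two-generator groups \cite{MR}. Macasieb \cite[Theorem 4.10]{M} determined the unit groups $\G$ of maximal orders that contain a closed surface group of genus two, and showed that their fields of definition have degree at most $5$. Her proof lists $33$ possible signatures, imports the classifications above and Johansson's \cite{J}, and examines more than a hundred fields with Pari. The groups can also be extracted from Voight's enumeration of Shimura curves of genus at most two \cite{V2}. That is a machine computation of zeta values, class numbers and unit indices over a list of $3409$ fields.

Our proof uses none of these classifications. To a totally real field we attach two integers $w$ and $m$, and we show that $\G$ contains a genus two surface group exactly when
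\[
m\,\Phi\,\lambda \mid w .
\]
Here $\Phi=\prod(N\p-1)$ is taken over the ramified primes, and $\lambda$ is the least common multiple of the orders of the elliptic elements. Normally a prime can remove torsion from $\lambda$ only by putting the same factor into $\Phi$. So $\Phi\lambda$ cannot be small, and this leaves a short list of fields. Section \ref{bounds} carries out this reduction.

In Section \ref{class} we read off the groups. The Riemann--Hurwitz formula determines most of their signatures. These signatures determine the class numbers of certain CM fields, which in turn give most of the remaining signatures and the type numbers. The outcome is Theorem \ref{main}. The table in the arXiv version of \cite{M} omits six rows and has errors in three others, so what we prove is the corrected statement; Remark \ref{errata} lists the differences.

Several ingredients have precedents. Bounding the denominator of $\zeta_k(-1)$ by means of Euler characteristics goes back to Serre \cite{Se}. Voight \cite[\S3]{V2} combines such a bound with the Euler product to compute areas, and he compares elliptic points for different algebras over one field. The link between torsion of order $2$ or $3$ and congruences on the ramified primes is used by Albers and Miller \cite{AM}. Like \cite{M} and \cite{V2}, we take the list of totally real fields of small discriminant from the literature. It is our only machine-generated input.

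\section{Preliminaries}

\subsection{Fuchsian Groups}

A cocompact Fuchsian group $\Gamma$ of signature $(g;q_1,\dots,q_r)$ has coarea given by
\begin{equation}\label{rh}
\frac{\mu(\Gamma)}{2\pi}=2g-2+\sum_i\Bigl(1-\frac1{q_i}\Bigr).
\end{equation}
Let $\lambda$ be the least common multiple of the periods $q_i$, and let $e_q$ be the number of periods equal to $q$. Exponents in a signature denote repetition.

\begin{theorem}[\cite{EEK}]\label{eek}
Say that $\Gamma$ has odd type if $\lambda$ is even and $\sum_i\lambda/q_i$ is odd. Then $\Gamma$ has a torsion-free subgroup of index $M$ if and only if $2\lambda\mid M$ when $\Gamma$ has odd type, and if and only if $\lambda\mid M$ otherwise.
\end{theorem}

\subsection{Arithmetic Fuchsian Groups}

Let $k$ be a totally real field of degree $n$ and discriminant $d$, with ring of integers $R$. Consider a quaternion algebra $A$ over $k$ that is split at exactly one real place $\sigma$. It is determined by $\sigma$ and by the product $D$ of its ramified primes. A squarefree ideal occurs as $D$ exactly when its number of prime factors is congruent to $n-1$ modulo $2$.

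For a maximal order $\ord\subset A$, let $\G\subset PSL_2(\R)$ be the image of the elements of norm $1$. Subgroups of finite index in $\G$ are called \emph{derived} arithmetic groups. We exclude $A=M_2(\Q)$, since $PSL_2(\Z)$ has no cocompact subgroup. Then $\G$ is cocompact, and by \cite[Theorem 11.1.1]{MRe}
\begin{equation}\label{area}
\mu(\G)=4\pi\,\beta\,\zeta_k(2)\,\Phi,\qquad\text{where}\quad
\beta=\frac{2d^{3/2}}{(4\pi^2)^n},\quad \Phi=\prod_{\p\mid D}(N\p-1).
\end{equation}
We call $(k,D)$ \emph{admissible} if $\G$ contains a group of signature $(2;-)$. Proposition \ref{crit} will show that this does not depend on $\sigma$ or $\ord$.

\subsection{Conjugacy Classes}\label{conj}

Conjugacy is always taken in $PGL_2(\R)$. Two groups $\G$ and $\Gamma^1_{\ord'}$ are conjugate exactly when some ring isomorphism $A\to A'$ carries $\ord$ onto $\ord'$ \cite{Vi}. Suppose that $k$ has class number one. Its narrow Hilbert class field $H$ is then a multiquadratic extension, of degree $h^+$ say. By Eichler's theorem \cite[Ch.~III]{Vi}, the number $t(\sigma,D)$ of conjugacy classes of maximal orders in $A$ is the degree over $k$ of the largest subfield of $H$ in which $\sigma$ stays real and all primes of $D$ split. In particular, $t=1$ if the units of $R$ take all possible signs at the places other than $\sigma$.

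The group $\Aut(k)$ acts freely on the real places. Hence the number of conjugacy classes of groups $\G$ with given $k$ and given norm $ND$ is
\begin{equation}\label{count}
c=\frac1{|\Aut(k)|}\sum_{\sigma,D}t(\sigma,D),
\end{equation}
where $D$ runs over the possible ideals of that norm.

\subsection{Torsion}

Write $\zeta_r$ for a primitive $r$-th root of unity. The group $\G$ has an element of order $q\ge2$ if and only if $\cos(\pi/q)\in k$ and no prime of $D$ splits in $k(\zeta_{2q})$ \cite[Theorem 12.5.4]{MRe}.

For a prime number $\ell$, let $w_\ell$ be the largest power of $\ell$ such that $\cos(2\pi/w_\ell)\in k$. Put $w=\prod_\ell w_\ell$, a multiple of $12$. For $\ell\mid w$, the field $K_\ell=k(\zeta_{w_\ell})$ is quadratic over $k$, and it equals $k(\zeta_r)$ for every divisor $r>2$ of $w_\ell$. This gives two rules.

\begin{itemize}
\item[(A)] The number $\lambda$ divides $w/2$. For $\ell\mid w$, its $\ell$-part is $1$ if some prime of $D$ splits in $K_\ell$, and is the full $\ell$-part of $w/2$ otherwise.
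\item[(B)] A prime $\p\nmid\ell$ satisfies $N\p\equiv1\pmod{w_\ell}$ if it splits in $K_\ell$, and $N\p\equiv-1\pmod{w_\ell}$ if it does not.
\end{itemize}
Rule (B) holds because the Frobenius element of $\p$ is either the identity or complex conjugation.

We call a prime $\p$ \emph{exceptional} if it lies above some $\ell\mid w$ and splits in $K_\ell$. In that case $\zeta_{w_\ell}\in k_\p$. So the ramification index of $\p$ over $\ell$ is a multiple of the even number $\varphi(w_\ell)$, and $\ell\mid d$.

Now let $k$ have class number one, let $\cos(\pi/q)\in k$, and put $K=k(\zeta_{2q})$. Eichler's embedding formula (\cite{Vi}; we use the form in \cite[\S2]{V2} and its errata) reads
\begin{equation}\label{eichler}
e_q=\prod_{\p\mid D}\Bigl(1-\Bigl(\frac K\p\Bigr)\Bigr)\sum_B\frac{h(B)}{Q(B)} .
\end{equation}
The symbol is $1$, $0$ or $-1$ as $\p$ splits, ramifies or is inert in $K$. The sum is over the $R$-orders $B\subset K$ that have conductor prime to $D$ and contain exactly $2q$ roots of unity. Finally, $h(B)$ is the class number of $B$, and $Q(B)=[N_{K/k}B^\times:R^{\times2}]$ is $1$ or $2$.

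Put $h_2=h(k(i))$ and $h_3=h(k(\zeta_3))$. The unit argument in the next lemma is classical; compare \cite[Ch.~4]{W} and \cite[Lemma 2.6]{M}.

\begin{lemma}\label{hq}
Let $k$ have class number one, and let $q\in\{2,3\}$ with $q\nmid d$. Then $h^+\mid h_q$. If no prime of $D$ splits in $K=k(\zeta_{2q})$ and $s$ of them are inert, then $e_q=2^sh_q$.
\end{lemma}

\begin{proof}
Since $q\nmid d$, the order $R[\zeta_{2q}]$ is maximal, and $K/k$ is ramified at the primes above $q$. Hence $H\cap K=k$. As $HK/K$ is abelian and unramified, $h^+\mid h_q$.

The field $K$ has exactly $2q$ roots of unity. Indeed, $\zeta_8$ and $\zeta_9$ are excluded because $q$ has ramification index $2$ in $K$, and a non-real root of unity of order prime to $q$ would make $K/k$ unramified above $q$. For a unit $u$ of $K$, the quotient $u/\bar u$ is a root of unity. After multiplying $u$ by a root of unity, we may therefore assume that $u$ lies in $k$, or in $(1+i)k$ (if $q=2$), or in $\sqrt{-3}\,k$ (if $q=3$). In the last two cases $u$ would have odd valuation above $q$. So $Q=1$, and \eqref{eichler} gives the result.
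\end{proof}

\section{Bounds on the Number Field}\label{bounds}

Define
\[
m=w\,\beta\,\zeta_k(2),\qquad M=\frac w{m\Phi}.
\]
The number $m$ depends only on $k$, and \eqref{area} says that $\mu(\G)=4\pi/M$.

\begin{proposition}\label{crit}
The number $m$ is an integer. The pair $(k,D)$ is admissible if and only if $m\Phi\lambda\mid w$. In that case the genus two subgroups have index $M$.
\end{proposition}

\begin{proof}
Multiply \eqref{rh} by $w/2$. Every period divides $w/2$, so $m\Phi\in\Z$ for every possible $D$. If $n=1$ then $m=1$. If $n>1$ is odd, take $D=R$. If $n$ is even, take $D=\p$ for each prime $\p$ in turn. The integers $N\p-1$ have no common factor, since $\ell\nmid N\p-1$ when $\p\mid\ell$. Thus $m\in\Z$.

A subgroup of signature $(2;-)$ is the same as a torsion-free subgroup of coarea $4\pi$, that is, of index $M$. By Theorem \ref{eek}, it can exist only if $M$ is an integer divisible by $\lambda$. Conversely, suppose that $\lambda\mid M$. We need only consider the case where $\lambda$ is even and $M/\lambda$ is odd. By \eqref{rh},
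\[
M(2g-2+r)-\sum_i M/q_i=2 .
\]
So $\sum M/q_i$ is even, and then so is $\sum\lambda/q_i$. Thus $\G$ does not have odd type, and Theorem \ref{eek} provides the subgroup.
\end{proof}

\begin{lemma}\label{trade}
Let $\ell\mid w$, and suppose that $D$ has no exceptional prime above $\ell$. Then the $\ell$-part of $w/2$ divides $\Phi\lambda$. If moreover $\ell=2$ and $D$ has a prime of odd norm, then $4\mid\Phi\lambda$.
\end{lemma}

\begin{proof}
If some prime of $D$ splits in $K_\ell$, then it does not lie above $\ell$, and $w_\ell\mid\Phi$ by (B). Otherwise the $\ell$-part of $w/2$ divides $\lambda$ by (A). For the last assertion, note that a prime of odd norm makes $\Phi$ even.
\end{proof}

\begin{lemma}\label{sieve}
Let $(k,D)$ be admissible.
\begin{enumerate}
\item[(i)] We have $\beta<1/3$. If $\gcd(d,6)=1$, then $\beta<1/6$.
\item[(ii)] If $n$ is even and $w$ has a prime factor $\ell\ge5$, then $\beta<1/12$.
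\item[(iii)] If $k$ has no exceptional prime, then $w\beta<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{crit} gives $\beta\,\zeta_k(2)\,\Phi\lambda\le1$, and $\zeta_k(2)>1$. We bound $\Phi\lambda$ from below using Lemma \ref{trade}.

(i) If $\gcd(d,6)=1$, then $6\mid\Phi\lambda$. In general, we are done unless $\Phi\lambda\le2$. In that case $D$ has an exceptional prime above $3$, necessarily of norm $3$, so $\Phi\lambda=2$. As $4\nmid\Phi\lambda$, it also has an exceptional prime above $2$, necessarily of norm $2$. These two primes give $\zeta_k(2)>\frac98\cdot\frac43$, so $\zeta_k(2)\Phi\lambda>3$.

(ii) Suppose that $\Phi\lambda<12$. By (B), the norm of every prime is $0$ or $\pm1$ modulo $\ell$, so it is at least $4$. The number of primes of $D$ is odd, and three of them would give $\Phi\ge27$. So $D=\p$ is prime. If $\p\nmid6$, then $12\mid\Phi\lambda$. If $N\p$ is $4$ or $9$, then $\ell\mid\Phi\lambda$, so $\Phi\lambda\ge15$. If $N\p=8$, then $3\mid\Phi\lambda$, so $\Phi\lambda\ge21$. Each case is a contradiction.

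(iii) Here $w/2$ divides $\Phi\lambda$.
\end{proof}

\begin{proposition}\label{fields}
If $(k,D)$ is admissible, then $k$ is one of the thirty fields in Table \ref{tab}. In particular, $n\le5$.
\end{proposition}

\begin{proof}
The inequality $\beta<1/3$ implies $d^{1/n}<11.6$. The totally real fields with $d^{1/n}\le14$ are enumerated in \cite{V1}. They have degree at most $9$, and the least discriminants in degrees $7$, $8$, $9$ are $20134393$, $282300416$, $9685993193$. These three have $\beta>1/3$. In lower degrees, Lemma \ref{sieve}(i) leaves $\Q$ and the following fields, one for each discriminant.
\begin{center}\small
\begin{tabular}{c|r|r|p{7.2cm}}
$n$ & $\beta<1/6$ needs $d<$ & $\beta<1/3$ needs $d<$ & remaining $d$\\\hline\hline
2 & 26 & 41 & 5, 8, 12, 13, 17, 21, 24, 28, 33, 40\\
3 & 298 & 473 & 49, 81, 148, 169, 229, 257, 316, 321, 404\\
4 & 3448 & 5473 & 725, 1125, 1600, 1957, 2000, 2048, 2225, 2304, 2525, 2624, 2777, 3600, 3981, 4352, 4400, 4752\\
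5 & 40000 & 63500 & 14641, 24217, 36497, 38569\\
6 & 464000 & 736000 & 300125, 371293, 434581, 453789, 722000
\end{tabular}
\end{center}
The fields with $d=2225$, $2525$, $3600$, $4400$, $722000$ contain $\sqrt5$. Those with $d=300125$, $434581$, $453789$ contain $\cos(2\pi/7)$, and $d=371293$ is $\Q(\cos(2\pi/13))$. All nine have $\beta>0.086$, so Lemma \ref{sieve}(ii) removes them.

Lemma \ref{sieve}(iii) removes six more. The last column below shows why they have no exceptional prime; $e(\ell)$ is the ramification index, and the other primes dividing $w$ are unramified.
\begin{center}\small
\begin{tabular}{r|l|r|c|l}
$d$ & $k$ & $w$ & $w\beta>$ & \\\hline\hline
40 & $\Q(\sqrt{10})$ & 12 & 3.8 & $i\notin\Q_2(\sqrt{10})$\\
404 & $x^3-x^2-5x-1$ & 12 & 3.1 & $e(2)=3$ is odd\\
1600 & $\Q(\sqrt2,\sqrt5)$ & 120 & 6.3 & $e(2)=e(5)=2<4$\\
2048 & $\Q(\cos(2\pi/16))$ & 48 & 3.6 & $e(2)=4<8$\\
2624 & contains $\sqrt2$; $d=8^2\cdot41$ & 24 & 2.6 & $e(2)=2<4$\\
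14641 & $\Q(\cos(2\pi/11))$ & 132 & 4.8 & $e(11)=5<10$
\end{tabular}
\end{center}
The fields that remain are those of Table \ref{tab}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|r|l|c|c}
$d$ & $k$, or its polynomial $f$ & $w$ & norms of primes & $m_0$ & $m$\\\hline\hline
1 & $\Q$ & 12 & 2, 3, 5, 7, 11, 13 & 0.98 & 1\\\hline
5 & $\Q(\sqrt5)$ & 60 & 4, 5, 9, 11, 11; 31, 31, 61, 61 & 0.98 & 1\\
8 & $\Q(\sqrt2)$ & 24 & 2, 7, 7, 9; 25 & 0.98 & 1\\
12 & $\Q(\sqrt3)$ & 12 & 2, 3, 11, 11, 13, 13 & 0.98 & 1\\
13 & $\Q(\sqrt{13})$ & 12 & 3, 3, 4, 13 & 0.98 & 1\\
17 & $\Q(\sqrt{17})$ & 12 & 2, 2, 9, 13, 13 & 1.96 & 2\\
21 & $\Q(\sqrt{21})$ & 12 & 3, 4, 5, 5, 7 & 1.96 & 2\\
24 & $\Q(\sqrt6)$ & 12 & 2, 3, 5, 5 & 2.94 & 3\\
28 & $\Q(\sqrt7)$ & 12 & 2, 3, 3, 7 & 3.93 & 4\\
33 & $\Q(\sqrt{33})$ & 12 & 2, 2, 3, 11 & 5.88 & 6\\\hline
49 & $\Q(\cos(2\pi/7))$ & 84 & 7, 8, 13, 13, 13; 29 and 43 (three each) & 0.98 & 1\\
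81 & $\Q(\cos(2\pi/9))$ & 36 & 3, 8; 19 and 37 (three each) & 0.97 & 1\\
148 & $x^3-x^2-3x+1$ & 12 & 2, 5, 13 & 0.98 & 1\\
169 & cubic subfield of $\Q(\zeta_{13})$ & 12 & 5, 5, 5, 8, 13 & 0.98 & 1\\
229 & $x(x^2-4)-1$ & 12 & 2, 4, 7, 13 & 1.97 & 2\\
257 & $(x-1)(x^2-4)-1$ & 12 & 3, 5, 7, 8, 9 & 1.97 & 2\\
316 & $x^3-x^2-4x+2$ & 12 & 2, 2, 11 & 3.92 & 4\\
321 & $x^3-x^2-4x+1$ & 12 & 3, 3, 7, 8, 11 & 2.96 & 3\\\hline
725 & $x^4-x^3-3x^2+x+1$ \ ($\sqrt5\in k$) & 60 & 11, 11; 16, 31, 31, 61, 61 & 0.98 & 1\\
1125 & $\Q(\cos(2\pi/15))$ & 60 & 5, 9; 16, 31 (four) & 1.96 & 2\\
1957 & $x^4-4x^2-x+1$ & 12 & 3, 7 & 0.98 & 1\\
2000 & $\Q(\cos(2\pi/20))$ & 60 & 4, 5 & 4.90 & 5\\
2304 & $\Q(\cos(2\pi/24))$ & 24 & 2, 9 & 2.95 & 3\\
2777 & $x^4-x^3-4x^2+x+2$ & 12 & 2, 8, 11 & 1.97 & 2\\
3981 & $x^4-x^3-4x^2+2x+1$ & 12 & 3, 5, 9, 13 & 2.96 & 3\\
4352 & $x^4-6x^2-4x+2$ \ ($\sqrt2\in k$) & 24 & 2, 7, 7 & 7.88 & 8\\
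4752 & $x^4-2x^3-3x^2+4x+1$ \ ($\sqrt3\in k$) & 12 & 3, 4, 11, 13, 13 & 3.96 & 4\\\hline
24217 & $x^5-5x^3-x^2+3x+1$ & 12 & 5 & 0.98 & 1\\
36497 & $(x+1)(x^2-1)(x^2-4)-1$ & 12 & 3, 13 & 1.97 & 2\\
38569 & $x(x^2-1)(x^2-4)-1$ & 12 & 7, 11, 11, 13 & 1.97 & 2
\end{tabular}
\caption{The thirty fields. All primes of norm at most $13$ are listed. After the semicolon come all larger primes for which $N\p-1$ divides $w/m$. The number $m_0$ of Lemma \ref{mval} is truncated to two decimals.}\label{tab}
\end{table}

Each polynomial in Table \ref{tab} has discriminant $d$, so the norms are found by factoring it modulo primes. All thirty fields have class number $h=1$. Otherwise the Hilbert class field would be a totally real field of degree $nh$, with discriminant $d^h$ and root discriminant below $8.4$. By \cite{V1}, it would be sextic of discriminant $300125$, or quartic of discriminant $d^2\le 33^2$ and hence $725$. Neither number is a perfect power.

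\begin{lemma}\label{mval}
The values of $m$ are those in Table \ref{tab}.
\end{lemma}

\begin{proof}
Put $m_0=w\beta\prod_{N\p\le13}(1-N\p^{-2})^{-1}$. There are at most $n$ primes of any given norm, and at most $n/4$ primes above $2$ of norm at least $16$. Therefore
\[
0<\log\frac m{m_0}<\frac n4\cdot\frac1{255}+n\sum_{j\ge17,\ j\text{ odd}}\frac1{j^2-1}=\frac n{1020}+\frac n{32}<\frac n{31}.
\]
In every row, the interval from $m_0$ to $m_0\exp(n/31)$ contains just one integer. The closest case is $d=4352$, where the upper end is below $8.98$.
\end{proof}

\section{Classification by Commensurability Class}\label{class}

From now on we label a pair $(k,D)$ by $(d,ND)$.

\subsection{Quaternion Algebras}

\begin{lemma}\label{pairs}
The admissible pairs are those listed in Theorem \ref{main}, with the stated values of $M$ and $\lambda$.
\end{lemma}

\begin{proof}
Table \ref{tab} shows which $D$, with the right parity of prime factors, satisfy $\Phi\mid w/m$. They are the pairs of Theorem \ref{main} and the following eighteen. These fail the condition $\lambda\mid M$, by (A) and (B).
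\begin{itemize}
\item $(1,21)$, $(13,36)$, $(21,3)$, $(21,7)$, $(33,3)$, $(33,12)$, $(81,57)$, $(229,14)$, $(316,1)$, $(321,9)$, $(1125,31)$. Each prime of $D$ has norm $3$ modulo $4$ or is unramified above $2$. So $\lambda$ is even, while $M$ is odd.
\item $(24,2)$, $(24,5)$, $(33,2)$, $(321,1)$, $(2304,2)$, $(3981,5)$. Each prime of $D$ has norm $2$ modulo $3$. So $3\mid\lambda$, while $3\nmid M$.
\item $(2000,4)$. Here $5\mid\lambda$, while $M=4$.
\end{itemize}

For the pairs of Theorem \ref{main}, rules (A) and (B) give $\lambda$ once we know which primes of $D$ are exceptional. There is an exceptional prime $\p\mid D$ in eight cases.
\begin{itemize}
\item $(24,3)$ and $(28,2)$. We have $\Q_3(\sqrt6)=\Q_3(\sqrt{-3})$ and $\Q_2(\sqrt7)=\Q_2(i)$.
\item $(316,4)$. Here $f\equiv x^2(x+1)\pmod 2$. Comparing discriminants, we get $k\otimes\Q_2=\Q_2\times\Q_2(\sqrt{316})$, and the second factor is $\Q_2(i)$.
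\item $(3981,3)$. Here $f\equiv(x+1)^2(x^2+1)\pmod 3$. In the same way, $k_\p=\Q_3(\sqrt{-3981})=\Q_3(\sqrt{-3})$.
\item $(2000,5)$, $(2304,9)$ and $(4752,4)$. We have $K_5=K_2$, $K_3=K_2$ and $K_2=K_3$ respectively, and $\p$ splits in this field by (B).
\item $(4352,2)$. Here $k=\Q\bigl(\sqrt{5+2\sqrt2}\,\bigr)$. The number $-(5+2\sqrt2)=(1-\sqrt2)^2-8$ is a square in $\Q_2(\sqrt2)$, so $i\in k_\p$.
\end{itemize}
For $d=12$ we have $K_2=K_3$, and the primes of norm $2$ and $3$ are inert in it by (B). In all other cases, a prime of $D$ above $\ell\mid w$ has ramification index not divisible by $\varphi(w_\ell)$, so it is not exceptional. This yields the stated $\lambda$, which divides $M$ in every row.
\end{proof}

\subsection{Signatures}

\begin{lemma}\label{sigs}
The signatures are those listed in Theorem \ref{main}.
\end{lemma}

\begin{proof}
We must solve $2g-2+\sum(1-1/q_i)=2/M$, where the $q_i$ have least common multiple $\lambda$ and $\cos(\pi/q_i)\in k$. If $M=1$, there are no periods and $g=2$. If $M>4$, then $g=0$. The possible periods are $2$ and $3$, together with $5$, $4$, $6$, $7$, $9$ for $d=5$, $8$, $12$, $49$, $81$ respectively. There is a unique solution except when $d=12$ and $M>1$, or when $(M,\lambda)$ is one of the following:
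\[
(3,3):\ (1;3)\text{ or }(0;3^4),\qquad (4,2):\ (1;2)\text{ or }(0;2^5),\qquad (2,2):\ (1;2^2)\text{ or }(0;2^6).
\]

\emph{Case 1: $d=12$.} The ring $\Z[\zeta_{12}]$ has class number one. It has $Q=2$, because the unit $1+\zeta_{12}$ has the non-square norm $2\pm\sqrt3$. So \eqref{eichler} gives $e_6=1$, and then the solution is unique.

\emph{Case 2: $\lambda=3$.} Here $3\nmid d$, so Lemma \ref{hq} applies. Except for $(8,9)$, some prime of $D$ has norm $2$ modulo $3$. Then $e_3$ is even, so $e_3=4$. For $d=8$, the signature $(0;3^2,4)$ of $(8,2)$ gives $2h_3=2$. Hence $(8,9)$ has $e_3=h_3=1$.

\emph{Case 3: $\lambda=2$ and $d\neq24,3981$.} Here $d$ is odd, and we find $h_2$ by applying Lemma \ref{hq} to another algebra over the same field. The signatures already found for $(1,6)$, $(5,11)$, $(13,3)$, $(49,1)$, $(725,11)$ and $(1957,3)$ give $h_2=1$. That of $(229,1)$ gives $h_2=2$. Therefore $e_2=1$ for $(13,4)$ and $(725,16)$, and $e_2=2$ for $(1,14)$, $(5,31)$, $(49,56)$, $(229,8)$, $(725,31)$ and $(1957,7)$.

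For $(21,4)$ and $(1125,16)$ we have $h_2=e_2\in\{2,6\}$. The rejected pairs $(21,7)$ and $(1125,31)$ have coarea $4\pi$ and $2h_2$ periods equal to $2$. So $2h_2\le8$ by \eqref{rh}, and $h_2=2$.

\emph{Case 4: $(24,3)$.} We show that $e_2>2$. The prime $D$ is inert in $K=\Q(\sqrt6,i)$, and $K$ has four roots of unity. The class number of $K$ is even, because $K(\sqrt{-3})=K(\sqrt2)$ is unramified over $K$. The order $R[i]$ is not maximal, because it does not contain the integer $\sqrt6(1+i)/2$. These two orders in \eqref{eichler} already give $e_2\ge2(1+\frac12)$.

\emph{Case 5: $(3981,3)$.} Here $e_2=2h_2$, so we must show that $h_2\ne1$. We have $3R=\p^2\mathfrak q$, and the prime $\mathfrak q$ of norm $9$ splits in $k(i)$. So $3R$ is the norm of an ideal of $R[i]$. Suppose that $h_2=1$. Then this ideal is principal. Also $h^+=1$, so every totally positive unit is a square. It follows that $3=a^2+b^2$ with $a,b\in R$. All conjugates of $a$ and $b$ lie in $[-2,2]$, so by Kronecker's theorem they lie in an abelian field. As $d=3\cdot1327$ is squarefree, $k$ has no quadratic subfield, and so its only abelian subfield is $\Q$. Thus $a,b\in\Z$, which is impossible.
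\end{proof}

\subsection{Number of Conjugacy Classes}

\begin{lemma}\label{types}
Let $(k,D)$ be admissible. If $d\in\{229,257,36497,38569\}$ and $D=R$, then $t(\sigma,D)=2$ for one place $\sigma$ and $t(\sigma,D)=1$ for the others. In all other cases $t(\sigma,D)=1$.
\end{lemma}

\begin{proof}
If $n\le2$, the units $\pm1$ give all the required signs. For $n\ge3$, we read $h_2$ or $h_3$ from the signatures by Lemma \ref{hq}. Recall that $h^+$ is a power of $2$ and divides these numbers. We write $\alpha$ for a root of $f$.
\begin{itemize}
\item For $d=49$, $148$, $169$, $316$, $725$, $2777$, $24217$ we find $h_3=1$. For $d=81$, $1957$, $3981$ we find that $h_2$ is odd. So $H=k$.
\item For $d=1125$, $2000$, $2304$, the quadratic extensions $\Q(\zeta_{15})$, $\Q(\zeta_{20})$, $\Q(\zeta_{24})$ have class number one \cite[Theorem 11.1]{W}, so they contain $H$. They have no real place, so $t=1$.
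\item For $d=4352$ we find $h_3=2$. The only prime above $2$ splits in $k(i)$, so $H=k(i)$ and $t=1$.
\item For $d=4752$ we have $f(0)=1$ and $f(\pm\sqrt2)=-1$. So $-1$, $\alpha$ and $\alpha^2-2$ are units, with signs $({-}{-}{-}{-})$, $({-}{-}{+}{+})$ and $({+}{-}{-}{+})$. Their products take all signs at any three places, so $t=1$.
\item For $d=229$, $257$, $36497$, $38569$ we find $h_2=2$. The shape of $f$ shows that $\alpha^2-4$ is a unit. Exactly one root of $f$ lies outside $[-2,2]$. So the polynomial $x^2-\alpha x+1$ defines a quadratic extension of $k$ that is unramified at all finite primes and real over exactly one place. Since $h^+\le2$, this extension is $H$. This settles $D=R$. For $(229,8)$, the polynomial reduces to $x^2+x+1$ modulo the prime of norm $2$. That prime is inert in $H$, so $t=1$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{main}
The group $\G$ contains a subgroup of signature $(2;-)$ if and only if $(d,ND)$ occurs in the table below. The subgroup then has index $M$, and $\G$ has the stated signature. The number of conjugacy classes of groups $\G$ belonging to each row is $c$. In particular, every derived arithmetic Fuchsian group of signature $(2;-)$ is defined over a field of degree at most $5$.

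\begin{center}\upshape\small
\begin{tabular}[t]{c||r|l|r|r|l|c}
$n$&$d$&$ND$&$M$&$\lambda$&signature&$c$\\\hline\hline
1&1&6&6&6&$(0;2^2,3^2)$&1\\
1&1&10&3&3&$(0;3^4)$&1\\
1&1&14&2&2&$(1;2^2)$&1\\
1&1&26&1&1&$(2;-)$&1\\\hline
2&5&4&20&10&$(0;2,5^2)$&1\\
2&5&5&15&15&$(0;3^2,5)$&1\\
2&5&11&6&6&$(0;2^2,3^2)$&2\\
2&5&31&2&2&$(1;2^2)$&2\\
2&5&61&1&1&$(2;-)$&2\\
2&8&2&24&12&$(0;3^2,4)$&1\\
2&8&$7^*$&4&4&$(0;2^2,4^2)$&2\\
2&8&$9^*$&3&3&$(1;3)$&1\\
2&8&25&1&1&$(2;-)$&1\\
2&12&2&12&6&$(0;3^2,6)$&1\\
2&12&3&6&6&$(0;2^3,6)$&1\\
2&12&13&1&1&$(2;-)$&2\\
2&13&$3^*$&6&6&$(0;2^2,3^2)$&2\\
2&13&$4^*$&4&2&$(1;2)$&1\\
2&13&13&1&1&$(2;-)$&1\\
2&17&2&6&6&$(0;2^2,3^2)$&2\\
2&21&$4^*$&2&2&$(1;2^2)$&1\\
2&24&3&2&2&$(0;2^6)$&1\\
2&28&2&3&3&$(0;3^4)$&1
\end{tabular}\qquad
\begin{tabular}[t]{c||r|l|r|r|l|c}
$n$&$d$&$ND$&$M$&$\lambda$&signature&$c$\\\hline\hline
3&49&1&84&42&$(0;2,3,7)$&1\\
3&49&56&2&2&$(1;2^2)$&1\\
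3&49&$104^*$&1&1&$(2;-)$&3\\
3&81&1&36&18&$(0;2,3,9)$&1\\
3&148&1&12&6&$(0;2^3,3)$&3\\
3&148&10&3&3&$(0;3^4)$&3\\
3&148&26&1&1&$(2;-)$&3\\
3&169&1&12&6&$(0;2^3,3)$&1\\
3&229&1&6&6&$(0;2^2,3^2)$&4\\
3&229&8&2&2&$(1;2^2)$&3\\
3&257&1&6&6&$(0;2^2,3^2)$&4\\
3&316&4&3&3&$(0;3^4)$&3\\\hline
4&725&11&6&6&$(0;2^2,3^2)$&4\\
4&725&16&4&2&$(1;2)$&2\\
4&725&31&2&2&$(1;2^2)$&4\\
4&725&61&1&1&$(2;-)$&4\\
4&1125&16&2&2&$(1;2^2)$&1\\
4&1957&3&6&6&$(0;2^2,3^2)$&4\\
4&1957&7&2&2&$(1;2^2)$&4\\
4&2000&5&3&3&$(0;3^4)$&1\\
4&2304&9&1&1&$(2;-)$&1\\
4&2777&2&6&6&$(0;2^2,3^2)$&4\\
4&3981&3&2&2&$(0;2^6)$&4\\
4&4352&2&3&3&$(0;3^4)$&2\\
4&4752&4&1&1&$(2;-)$&2\\\hline
5&24217&1&12&6&$(0;2^3,3)$&5\\
5&36497&1&6&6&$(0;2^2,3^2)$&6\\
5&38569&1&6&6&$(0;2^2,3^2)$&6
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Lemmas \ref{pairs} and \ref{sigs} give every column but the last. The last follows from \eqref{count} and Lemma \ref{types}, with the number of ideals $D$ in each row taken from Table \ref{tab}. Here $|\Aut(k)|=n$ for the abelian fields, which are those given without a polynomial. It is $2$ for $d=725$, $4352$, $4752$, which are not Galois but have a quadratic subfield. It is $1$ for the others, which are not Galois and have no proper subfield other than $\Q$.
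\end{proof}

\begin{remark}\label{errata}
In \cite[Theorem 4.10]{M}, conjugate ideals $D$ are listed on separate lines; our $c$ is the sum over those lines. Apart from this convention, the arXiv version of that table differs from ours as follows.
\begin{itemize}
\item It omits the six starred rows. The five quadratic ones appear, with the same signatures, in \cite[Table 4.2]{V2}.
\item It gives the indices $2$ and $6$ for $d=2000$ and $d=4352$. Both must be $3$, since signature $(0;3^4)$ has coarea $4\pi/3$.
\item It gives $c=2$, $1$, $1$ for $d=2000$, $2777$, $4352$. The correct values are $1$, $4$, $2$.
\end{itemize}
\end{remark}

\end{document}
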